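\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\sign}{\operatorname{sign}}
\numberwithin{equation}{section}

\begin{document}

\title{Isometric Deformations of T-hedra and T-surfaces by Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T-hedra are polyhedral surfaces made of trapezoids whose grid lines lie in two mutually orthogonal families of planes.
Graf and Sauer proved that they are flexible.
Izmestiev, Rasoulzadeh, and Tervooren parametrized the motion.
We give a short proof of both results.
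Changing the heights of the vertices turns every T-hedron into a chain of flat strips hinged along straight lines.
The ground view of the deformed T-hedron is the unfolding of this chain in the metric $dx^2+dy^2+t\,dz^2$.
The same idea yields the isometric deformations of smooth T-surfaces.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{quad-surface} consists of planar quadrilaterals joined like the cells of a rectangular grid.
It is \emph{flexible} if it can change its shape while each face stays congruent to itself.
This is an exceptional property, because the equations on the dihedral angles are overdetermined as soon as the grid has $3\times 3$ faces.
A proof of flexibility has to explain why the superfluous equations are satisfied.

T-hedra were discovered and shown to be flexible by Graf and Sauer \cite{SG,Sauer}.
Their argument, as recounted in \cite[Section 2.3]{SMN}, takes place in the projection of the surface to a horizontal plane.
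One stretches the first strip of the projection by an arbitrary factor, the second one by the factor that makes it fit the first, and so on.
Then one checks that all faces in a row ask for the same new height.
Explicit formulas were derived from this argument in \cite{SNRT}, and by Izmestiev, Rasoulzadeh, and Tervooren in \cite[Theorem 3.1]{IRT}, who solve the recursion for the stretching factors and find the angles by the sine law.
A derivation from the edge lengths is also given in \cite{HHO}.
A general approach to flexibility combines the classification of flexible $3\times3$ quad-surfaces \cite{Izm} with the globalization theorem \cite[Theorem 5]{INSS}, but it is much longer and excludes coplanar adjacent faces.

The present article proves \cite[Theorem 3.1]{IRT}, with all of its formulas, directly from the definition of a T-hedron.
We keep the horizontal coordinates $\tau$ of the vertices and replace their heights $z$ by new heights $F$, chosen so that one profile polygon becomes straight.
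Then all profile polygons become straight and all strips between them become flat.
A chain of flat strips can always be unfolded into the plane.
Doing so in the metric $dx^2+dy^2+t\,dz^2$, one realizes the first bracket in
\[
|d\tau|^2+dz^2=\bigl(|d\tau|^2+t\,dF^2\bigr)+\bigl(dz^2-t\,dF^2\bigr)
\]
by a map to $\R^2$.
The second bracket involves only one of the two grid directions and is realized by a map to $\R$.
These two maps together form the deformed T-hedron.
There are no stretching factors to determine and no compatibility of heights to check.
The whole proof of flexibility consists of Lemma \ref{lem:Straight} and the first part of the proof of Theorem \ref{thm:Main}.
The formulas just say that the unfolding preserves lengths and inner products.

The projection, its division into strips, and the parallelism of the horizontal edges in a strip are taken from Graf and Sauer.
The definitions, the notation, the parameter $t$, and the formulas to be proved are taken from \cite{IRT}.
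Moving a multiple of $dF^2$ from one summand of a metric to another is the device behind the classical bendings of surfaces of revolution and of translation, which go back to Minding and Peterson \cite{Peterson}.
What appears to be new is the chain of flat strips and the description of the motion as its unfolding.

Sections \ref{sec:Range}, \ref{sec:Smooth}, and \ref{sec:SmoothDef} are not needed for the main theorem.
They treat the range and the uniqueness of the deformation, and its smooth counterpart \cite[Theorem 5.7]{IRT}.
None of our proofs relies on a result from the cited works.

\section{T-hedra}
\subsection{T-hedra and their ground views}
\label{sec:Ground}
Put $I=\{0,\ldots,m\}$ and $J=\{0,\ldots,n\}$.
We use \cite[Definition 2.1]{IRT}.

\begin{definition}
\label{dfn:THedron}
A map $\sigma\colon I\times J\to\R^3$ is a \emph{T-hedron} if it has the following properties.
\begin{enumerate}
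\item
Each face $\sigma_{i-1,j-1}\sigma_{i-1,j}\sigma_{ij}\sigma_{i,j-1}$ is a planar quadrilateral without self-intersections (in particular, its vertices are distinct).
\item
Each polygon $\sigma_{\bullet j}=(\sigma_{0j},\ldots,\sigma_{mj})$ spans a plane $P_j$, and each polygon $\sigma_{i\bullet}=(\sigma_{i0},\ldots,\sigma_{in})$ spans a plane $Q_i$.
\item
Every $P_j$ is orthogonal to every $Q_i$.
\item
One has $P_{j-1}\ne P_j$ and $Q_{i-1}\ne Q_i$ for all $i,j\ge1$.
\end{enumerate}
\end{definition}

If two of the planes $P_j$ meet in a line, then all $Q_i$ are orthogonal to this line and hence parallel.
So, after exchanging the two indices if necessary, all $P_j$ are parallel.
The polygons $\sigma_{\bullet j}$ are then called \emph{trajectory polygons}, and $\sigma_{i\bullet}$ \emph{profile polygons}.
Take $\sigma_{00}$ as the origin, $P_0$ as the $xy$-plane, and $Q_0$ as the $xz$-plane.
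All $P_j$ are horizontal, all $Q_i$ are vertical, and one can write
\[
\sigma_{ij}=(\tau_{ij},z_j),\quad \tau_{ij}\in\R^2,\qquad \tau_{0j}=(F_j,0),\qquad F_0=z_0=0.
\]
The map $\tau$ is the \emph{ground view} of $\sigma$.
None of the differences $\Delta_jz=z_j-z_{j-1}$ vanishes.
At least one of the differences $\Delta_jF=F_j-F_{j-1}$ is non-zero, since $\sigma_{0\bullet}$ spans a plane.
We identify horizontal vectors with vectors in $\R^2$ and orient every non-vertical plane by its projection to $\R^2$.

\subsection{Straightening of a T-hedron}
\begin{definition}
The \emph{straightening} of $\sigma$ is the map $\hat\sigma\colon I\times J\to\R^3$ given by $\hat\sigma_{ij}=(\tau_{ij},F_j)$.
\end{definition}

\begin{lemma}
\label{lem:Straight}
Each polygon $\hat\sigma_{i\bullet}$ lies on a non-vertical line $\ell_i\subset Q_i$.
For $i\ge1$ the lines $\ell_{i-1}$ and $\ell_i$ lie in a common non-vertical plane $S_i$.
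\end{lemma}
\begin{proof}
No face of $\sigma$ is horizontal, so the two horizontal edges of a face are parallel.
Thus for a fixed $i$ all vectors $\sigma_{ij}-\sigma_{i-1,j}=\hat\sigma_{ij}-\hat\sigma_{i-1,j}$ are multiples of one horizontal unit vector $e_i$.
This vector is not parallel to $Q_{i-1}$, because $Q_i\ne Q_{i-1}$.

The points $\hat\sigma_{0j}=(F_j,0,F_j)$ lie on the line $\ell_0=\R\,(1,0,1)$.
If $\ell_{i-1}$ is already found, then $\hat\sigma_{i\bullet}$ lies in the plane $S_i=\ell_{i-1}+\R e_i$.
This plane is not vertical, since the only vertical plane through $\ell_{i-1}$ is $Q_{i-1}$.
Put $\ell_i=S_i\cap Q_i$.
\end{proof}

\begin{example}
The straightening of a translational T-hedron $\sigma_{ij}=(x_i+F_j,y_i,z_j)$, such as the Miura fold, lies on a prism with edges parallel to $(1,0,1)$.
The straightening of a discrete surface of revolution lies on a pyramid.
\end{example}

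\subsection{Coordinates of the vertices}
\label{sec:Coord}
This subsection is needed only for the explicit formulas.
As $F$ is not constant, the line $\ell_i$ has a direction vector $d_i=(\xi_i,1)$.
Defining $g_{i0}$ by $\sigma_{i0}-\sigma_{i-1,0}=g_{i0}e_i$ one gets
\begin{equation}
\label{eqn:Hat}
\hat\sigma_{ij}=\sum_{\alpha=1}^i g_{\alpha0}e_\alpha+F_jd_i .
\end{equation}
The vector $d_i-d_{i-1}$ is horizontal and parallel to $S_i$, hence a multiple of $e_i$.
So the sign of $e_i$ can be chosen to make both $(d_{i-1},e_i)$ and $(d_i,e_i)$ positive bases for $S_i$, and then $\det(\xi_{i-1},e_i)=\det(\xi_i,e_i)>0$.
Write
\begin{equation}
\label{eqn:Polar}
\xi_i=C_i\begin{pmatrix}\cos\phi_i\\ \sin\phi_i\end{pmatrix},\quad
e_i=\begin{pmatrix}-\sin\psi_i\\ \cos\psi_i\end{pmatrix},\quad
\eta_i=\psi_i-\phi_{i-1},\quad \theta_i=\phi_i-\psi_i,
\end{equation}
where $C_i>0$, $C_0=1$, $\phi_0=0$.
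The two determinants equal $C_{i-1}\cos\eta_i$ and $C_i\cos\theta_i$.
Hence $\psi_1,\phi_1,\psi_2,\ldots$ can be chosen, in a unique way, so that $\eta_i,\theta_i\in(-\frac\pi2,\frac\pi2)$, and \eqref{eqn:Hat} gives
\begin{equation}
\label{eqn:Coord}
\tau_{ij}=\sum_{\alpha=1}^i g_{\alpha0}\begin{pmatrix}-\sin\psi_\alpha\\ \cos\psi_\alpha\end{pmatrix}
+C_iF_j\begin{pmatrix}\cos\phi_i\\ \sin\phi_i\end{pmatrix},\qquad
C_i=\prod_{\alpha=1}^i\frac{\cos\eta_\alpha}{\cos\theta_\alpha}.
\end{equation}
This is the parametrization of \cite[Theorem 2.5]{IRT}, in the same notation.
Note also that
\begin{equation}
\label{eqn:Inner}
\langle\xi_{i-1},e_i\rangle=-C_{i-1}\sin\eta_i,\qquad \langle\xi_i,e_i\rangle=C_i\sin\theta_i .
\end{equation}

\section{Isometric deformations of T-hedra}
\subsection{Deformation by unfolding}
\begin{theorem}[{\cite{SG}, \cite[Theorem 3.1]{IRT}}]
\label{thm:Main}
Every T-hedron $\sigma$ belongs to a smooth family of T-hedra $\sigma(t)$, $t\in(-\epsilon,\epsilon)$, such that
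\begin{enumerate}
\item $\sigma(0)=\sigma$;
\item each face of $\sigma(t)$ is congruent to the corresponding face of $\sigma$;
\item for $t\ne t'$ there is no isometry $\Phi$ of $\R^3$ with $\sigma(t')=\Phi\circ\sigma(t)$.
\end{enumerate}
In terms of the data in \eqref{eqn:Coord} one has $\sigma_{ij}(t)=(\tau_{ij}(t),z_j(t))$ with
\begin{align}
\label{eqn:Z}
z_j(t)&=\sum_{\beta=1}^j\sign(\Delta_\beta z)\sqrt{(\Delta_\beta z)^2-t(\Delta_\beta F)^2},\\
\label{eqn:Tau}
\tau_{ij}(t)&=\sum_{\alpha=1}^i g_{\alpha0}\begin{pmatrix}-\sin\psi_\alpha(t)\\ \cos\psi_\alpha(t)\end{pmatrix}
+C_i(t)F_j\begin{pmatrix}\cos\phi_i(t)\\ \sin\phi_i(t)\end{pmatrix},
\end{align}
where
\begin{equation}
\label{eqn:Sums}
C_i(t)=\sqrt{C_i^2+t},\qquad
\phi_i(t)=\sum_{\alpha=1}^i\bigl(\eta_\alpha(t)+\theta_\alpha(t)\bigr),\qquad
\psi_i(t)=\phi_i(t)-\theta_i(t),
\end{equation}
and the angles $\eta_i(t),\theta_i(t)\in(-\frac\pi2,\frac\pi2)$ are determined by
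\begin{equation}
\label{eqn:Sines}
\sin\eta_i(t)=\frac{C_{i-1}}{C_{i-1}(t)}\sin\eta_i,\qquad
\sin\theta_i(t)=\frac{C_i}{C_i(t)}\sin\theta_i .
\end{equation}
\end{theorem}

\begin{proof}
\emph{The deformation.}
The quadratic form
\[
q_t(x,y,z)=x^2+y^2+tz^2
\]
is positive definite on the non-vertical planes $S_1,\ldots,S_m$ for $t=0$, and therefore for all small $t$ of either sign.
It turns them into a chain of oriented Euclidean planes hinged along the lines $\ell_i$.
Unfold this chain into $\R^2$.
That is, map $\ell_0$ isometrically to the $x$-axis by $(x,0,x)\mapsto(x\sqrt{1+t},0)$, and for $i=1,\ldots,m$ extend the map from $\ell_{i-1}$ to an orientation-preserving isometry $(S_i,q_t)\to\R^2$.
Each extension amounts to completing a unit vector to a positive orthonormal basis, so it is unique and smooth in $t$.
For $t=0$ it is the vertical projection.

Let $\tau_{ij}(t)$ be the image of $\hat\sigma_{ij}$ under the unfolding, and define $z_j(t)$ by \eqref{eqn:Z}.
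Then $\sigma(0)=\sigma$.
Take any two vertices of one face, and let $\Delta$ denote the difference of the values at these vertices.
By construction
\[
|\Delta\tau(t)|^2=|\Delta\tau|^2+t(\Delta F)^2,\qquad
(\Delta z(t))^2=(\Delta z)^2-t(\Delta F)^2 .
\]
The sum of these equations is $|\Delta\sigma(t)|^2=|\Delta\sigma|^2$.
Thus the sides and the diagonals of every face keep their lengths, which proves (2).

The polygon $\sigma_{\bullet j}(t)$ lies in a horizontal plane, and $\sigma_{i\bullet}(t)$ lies in the vertical plane over the image of $\ell_i$.
That these polygons span their planes and that consecutive planes differ are open conditions.
Hence $\sigma(t)$ is a T-hedron for small $t$.
If $\Delta_jF\ne0$, then the distance $|\Delta_jz(t)|$ between the planes spanned by $\sigma_{\bullet,j-1}(t)$ and $\sigma_{\bullet j}(t)$ is strictly decreasing in $t$, which proves (3).

\emph{The formulas.}
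The unfolding sends the vectors $d_i$ and $e_i$ to vectors $\xi_i(t)$ and $e_i(t)$ of squared lengths $q_t(d_i)=C_i^2+t$ and $q_t(e_i)=1$.
Introduce their angles as in \eqref{eqn:Polar}.
One can take $\phi_0(t)=0$ and, since the orientations are preserved, $\eta_i(t),\theta_i(t)\in(-\frac\pi2,\frac\pi2)$.
This gives \eqref{eqn:Sums}, and \eqref{eqn:Hat} unfolds to \eqref{eqn:Tau}.
Finally, $e_i$ is horizontal, so its inner products with $d_{i-1}$ and $d_i$ with respect to $q_t$ do not depend on $t$.
In view of \eqref{eqn:Inner} this is \eqref{eqn:Sines}.
\end{proof}

\begin{remark}
For $t>0$ the net $\tau(t)$ is the ordinary unfolding of the polyhedral surface with vertices $(\tau_{ij},\sqrt t\,F_j)$ in Euclidean space.
For $t<0$ it is the unfolding of a spacelike surface in Minkowski space.
Lifting a strip of the ground view to $S_i$ and then unfolding it reproduces, up to a rigid motion, the stretching used by Graf and Sauer.
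All of their compatibility conditions hold because these stretchings come from a single quadratic form on $\R^3$.
\end{remark}

\subsection{Range and uniqueness of the deformation}
\label{sec:Range}
\begin{theorem}
The interval $(-\epsilon,\epsilon)$ in Theorem \ref{thm:Main} can be replaced by $(t_-,t_+)$, where
\[
t_-=-\min_{1\le i\le m}C_i^2\cos^2\theta_i,\qquad
t_+=\min_{j\colon\Delta_jF\ne0}\left(\frac{\Delta_jz}{\Delta_jF}\right)^2 .
\]
\end{theorem}
\begin{proof}
The Gram determinant of $q_t$ in the basis $(d_i,e_i)$ is $C_i^2\cos^2\theta_i+t$.
So for $t>t_-$ the unfolding exists and sends $\ell_{i-1}$ and $\ell_i$ to different lines.
For $t<t_+$ all $\Delta_jz(t)$ are real and non-zero.
It remains to see that no coordinate polygon becomes collinear.
The vectors $e_i(t)$ and $e_{i+1}(t)$ are parallel exactly when $\sin\theta_i(t)+\sin\eta_{i+1}(t)=0$, and by \eqref{eqn:Sines} this condition does not depend on $t$.
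The ratio of the horizontal to the vertical component of the $j$-th edge of $\sigma_{i\bullet}(t)$ is $C_i(t)\,r_j/\sqrt{1-tr_j^2}$, where $r_j=\Delta_jF/\Delta_jz$.
This is strictly increasing in $r_j$, so non-parallel edges stay non-parallel.
\end{proof}

At $t_+$ a row of faces becomes horizontal, and at $t_-$ a strip becomes flat.
These are the limits of flexion found by Graf and Sauer, see \cite[Section 2.3]{SMN}.
The proof in \cite{IRT} also shows that the formulas are forced.
In our notation this takes a few lines.

\begin{theorem}
Let $\sigma'$ be a T-hedron placed as in Section \ref{sec:Ground} whose faces are congruent to the corresponding faces of $\sigma$.
If $\sigma'$ is sufficiently close to $\sigma$, then $\sigma'=\sigma(t)$ for some $t$.
\end{theorem}
\begin{proof}
Mark the data of $\sigma'$ by primes.
They are close to those of $\sigma$, so the horizontal edges have the same signed lengths, and $\Delta_jz'$ has the sign of $\Delta_jz$.
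Comparing the inner products of the horizontal edges with the edges $(\Delta_jF\,\xi_k,\Delta_jz)$ one obtains
\begin{equation}
\label{eqn:Unique}
\Delta_jF'\,\langle\xi'_k,e'_i\rangle=\Delta_jF\,\langle\xi_k,e_i\rangle\quad\text{for }k=i-1,i.
\end{equation}
Some $\langle\xi'_k,e'_i\rangle$ is non-zero, for otherwise all $\psi'_i$ vanish and $\sigma'_{\bullet0}$ is collinear.
Hence $F'=\lambda F$ with $\lambda$ close to $1$.
Put $t=\lambda^2-1$.
The edge lengths of $\sigma'_{0\bullet}$ give $z'_j=z_j(t)$, and then those of $\sigma'_{i\bullet}$ give $\lambda C'_i=C_i(t)$.
Now \eqref{eqn:Unique} says that $\eta'_i=\eta_i(t)$ and $\theta'_i=\theta_i(t)$, so that formula \eqref{eqn:Coord} for $\sigma'$ coincides with \eqref{eqn:Tau}.
\end{proof}

\section{T-surfaces}
\label{sec:Smooth}
We use \cite[Definition 4.1]{IRT}.

\begin{definition}
A smooth immersion $\sigma\colon[0,a]\times[0,b]\to\R^3$ is a \emph{T-surface} if it has the following properties.
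\begin{enumerate}
\item The vector $\sigma_{uv}$ is everywhere a linear combination of $\sigma_u$ and $\sigma_v$.
\item The curves $\sigma(\cdot,v)$ and $\sigma(u,\cdot)$ contain no straight segments and span planes $P_v$ and $Q_u$.
\item Every $P_v$ is orthogonal to every $Q_u$.
\item Neither $P_v$ nor $Q_u$ is constant on an interval.
\end{enumerate}
\end{definition}

As in Section \ref{sec:Ground}, one may assume that $\sigma=(\tau(u,v),z(v))$, that $\sigma(0,0)=0$, and that $Q_0$ is the $xz$-plane.
The vertical plane $Q_u$ depends smoothly on $u$, being locally spanned by three points $\sigma(u,v_k)$.
Write its normal as $\nu=(-\sin\phi,\cos\phi)$ with $\phi(0)=0$.
Call $\sigma$ \emph{transversal} if $\dot z$ and $\langle\nu,\tau_u\rangle$ have no zeros, that is, if the tangent plane at $(u,v)$ is never $P_v$ or $Q_u$.

\begin{lemma}
\label{lem:Smooth}
A T-surface for which $\dot z$ and $\dot\phi$ have no zeros is transversal.
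For every transversal T-surface one has $\tau(u,v)=\gamma(u)+f(v)\xi(u)$, where $f(0)=0$, $f\not\equiv0$, and
\[
\dot\gamma=ge,\quad\dot\xi=he,\quad
e=\begin{pmatrix}-\sin\psi\\ \cos\psi\end{pmatrix},\quad
\xi=c\begin{pmatrix}\cos\phi\\ \sin\phi\end{pmatrix}
\]
with smooth functions $g,h,\psi,c$ of $u$ such that $c>0$ and $\eta:=\phi-\psi\in(-\frac\pi2,\frac\pi2)$.
The value $c(0)>0$ can be prescribed.
\end{lemma}
\begin{proof}
In both statements $\dot z\ne0$.
As $\sigma_u$ and $\sigma_{uv}$ are horizontal and $\sigma_v$ is not, $\sigma_{uv}$ is a multiple of $\sigma_u$.
So $\tau_u$ is a non-zero multiple of a unit vector $e(u)$ independent of $v$.
Put $\gamma=\tau(\cdot,0)$ and $\delta=\tau-\gamma$.
Then $\delta_u=\mu e$ for some function $\mu$, and differentiation of $\langle\nu,\delta\rangle=0$ gives
\[
\mu\langle\nu,e\rangle=-\langle\dot\nu,\delta\rangle=\pm\dot\phi\,|\delta| .
\]
For every $u$ there is a $v$ with $\delta(u,v)\ne0$.
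Therefore $\dot\phi\ne0$ implies $\langle\nu,e\rangle\ne0$, which is the first statement.

For a transversal surface choose the sign of $e$ so that $\cos\eta=\langle\nu,e\rangle>0$.
All curves $\delta(\cdot,v)$ solve the same linear differential equation $\delta_u=-\langle\dot\nu,\delta\rangle\,e/\cos\eta$ and start on the $x$-axis.
Hence $\delta=f(v)\xi(u)$, where $\xi$ is the solution with $\xi(0)=(c(0),0)$.
This solution has no zeros, and it is orthogonal to $\nu$ because $f\not\equiv0$.
\end{proof}

\section{Isometric deformations of T-surfaces}
\label{sec:SmoothDef}
By Lemma \ref{lem:Smooth} the next theorem contains \cite[Theorem 5.7]{IRT}, which assumes that $\dot z$ and $\dot\phi$ have no zeros.
It also applies to transversal translational T-surfaces, where $\dot\phi\equiv0$.
That the motion ends when transversality is lost was known to Graf and Sauer, see \cite[Section 4.1]{SMN}.

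\begin{theorem}
Let $\sigma$ be a transversal T-surface, written as in Lemma \ref{lem:Smooth}.
For small $|t|$ put $\sigma^t=(\gamma^t+f\xi^t,z^t)$, where, with all integrands evaluated at $w$,
\begin{gather*}
\gamma^t(u)=\int_0^u g\begin{pmatrix}-\sin\psi^t\\ \cos\psi^t\end{pmatrix}dw,\quad
\xi^t=\sqrt{c^2+t}\begin{pmatrix}\cos\phi^t\\ \sin\phi^t\end{pmatrix},\quad
z^t(v)=\int_0^v\sign(\dot z)\sqrt{\dot z^2-t\dot f^2}\,dw,\\
\phi^t(u)=\int_0^u\frac{\dot\phi\,c\,\sqrt{c^2+t/\cos^2\eta}}{c^2+t}\,dw,\quad
\psi^t=\phi^t-\eta^t,\quad
\eta^t=\arctan\frac{c\sin\eta}{\sqrt{c^2\cos^2\eta+t}} .
\end{gather*}
Then $\sigma^0=\sigma$, all $\sigma^t$ are T-surfaces with the same first fundamental form, and no two of them differ by an isometry of $\R^3$.
\end{theorem}
\begin{proof}
We first unfold the straightening $(\tau,f)$ in the metric $q_t$ and then identify the result with the stated formulas.
Put $N=(\cos\psi,\sin\psi)$, so that $\xi=pN+se$ with $p=c\cos\eta>0$ and $s=c\sin\eta$.
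Since $\dot N=\dot\psi e$ and $\dot e=-\dot\psi N$, the equation $\dot\xi=he$ is equivalent to
\begin{equation}
\label{eqn:Frame}
p\dot p=s\,p\dot\psi,\qquad h=\dot s+p\dot\psi .
\end{equation}
Define $p^t=\sqrt{p^2+t}$, and define $\psi^t$ by $p^t\dot\psi^t=p\dot\psi$ and $\psi^t(0)=-\eta^t(0)$.
Let $(N^t,e^t)$ be the frame with the angle $\psi^t$, and put $\xi^t=p^tN^t+se^t$ and $\gamma^t=\int_0^uge^t\,dw$.
For $t=0$ these are the original data.
The products $p\dot p$ and $p\dot\psi$ in \eqref{eqn:Frame} have not changed, hence $\dot\xi^t=he^t$.
For $\tau^t=\gamma^t+f\xi^t$ it follows that
\[
\tau^t_u=(g+fh)\,e^t,\quad\tau^t_v=\dot f\,(p^tN^t+se^t),\qquad\text{and so}\qquad
|d\tau^t|^2=|d\tau|^2+t\,df^2 .
\]
Adding $(dz^t)^2=dz^2-t\,df^2$ one gets $|d\sigma^t|^2=|d\sigma|^2$.

The vector $\xi^t$ has length $\sqrt{c^2+t}$ and polar angle $\psi^t+\eta^t$.
This angle vanishes at $u=0$ and has the derivative $\det(\xi^t,\dot\xi^t)/|\xi^t|^2=p^th/(c^2+t)$.
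The case $t=0$ shows that $h=c\dot\phi/\cos\eta$, so the angle is the function $\phi^t$ of the theorem.

It remains to check that the immersion $\sigma^t$ is a T-surface and that the deformation is not trivial.
The vector $\sigma^t_{uv}=(\dot fhe^t,0)$ is a multiple of $\sigma^t_u$.
The coordinate curves lie in horizontal and in vertical planes.
Neither family of planes is constant on an interval, because $\dot z^t\ne0$ and $\det(\xi^t,e^t)=p^t\ne0$.
The curves $\sigma^t(\cdot,v)$ contain no straight segments, since $\dot\psi^t$ and $\dot\psi$ have the same zeros.
Neither do the curves $\sigma^t(u,\cdot)$, since $\dot f/\dot z^t=r/\sqrt{1-tr^2}$ is a strictly increasing function of $r=\dot f/\dot z$.
Finally, the distance $|z^t(b)|$ between the planes of $\sigma^t(\cdot,0)$ and $\sigma^t(\cdot,b)$ is strictly decreasing in $t$.
\end{proof}

\end{document}
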